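# Heat capacities of a finite number of fermions over a surface in a uniform field: exact description and sharp error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal gas of $N$ fermions over a plane of finite area in a uniform field is considered. Its heat capacities at fixed area, surface tension and induction are expressed exactly and compared with explicit sums over the Fermi–Dirac distribution. Let $V=T\,\partial N/\partial\mu$. For every spectrum, particle number and temperature with $V>2$, the exact heat capacity at fixed area is shown to lie between $1-1/V$ and $1/(1-2/V)$ times its Fermi–Dirac value. The first correction is found with a uniform relative remainder $O(V^{-2})$, and the best possible coefficients of $1/V$ are shown to be $-1$ and $1/3$. The heat capacity at fixed induction is proved to be positive and finite for all $N\ge2$, and its relative error is bounded uniformly. The continuum limit and the cases of gravitational and electric fields are discussed.

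## I. Introduction

Electrons over a charged surface or neutrons over a mirror may be few in number and confined to a small area. Their spectrum is then discrete, and different statistical ensembles give different heat capacities. A description of such a system should therefore come with an estimate of its error at the actual particle number.

Poluektov and Soroka [1] obtained formulas for three heat capacities of this system at arbitrary area and particle number. They maximize an entropy in which factorials are replaced by gamma functions, and do not estimate the error of this procedure. The error can be large. The left side of their Eq. (23) is bounded, so levels far from the chemical potential come out exactly empty or full. For one particle the heat capacity then vanishes on a whole interval of temperatures, although its true value is positive. The one-dimensional problem was studied in [2].

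The canonical ensemble can be treated exactly by recursion [3,4], and its heat capacity has been compared with the Fermi–Dirac one for particular spectra [5,6]. Formal expansions relating the ensembles are also known [7,8]. In statistics the same distribution is called rejective sampling. Its pair correlations were found asymptotically by Hájek [9] and in [10], with unspecified constants in the remainders.

The strongest non-asymptotic result known to us is due to Cesari and Colomboni [11]. It places the variance of any additive quantity between $H$ and $2H$, where $H$ is Hájek's approximation, defined in Eq. (24) below. This fixes a heat capacity only within a factor of two, and it requires the exact canonical populations.

The aim of the present work is to obtain explicit bounds whose width tends to zero. Let $C^0$ denote a Fermi–Dirac heat capacity, and let $V$ be the grand canonical variance of the particle number. We prove that

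$$1-\frac1V\le\frac{C_{N,A,F}}{C^0_{N,A,F}}\le\frac{V}{V-2}\qquad(V>2),\tag{1}$$

$$\frac{C_{N,A,F}}{C^0_{N,A,F}}\le1+\frac1{3V}+O(V^{-2}).\tag{2}$$

Both hold for every spectrum, and in this generality the coefficients $-1$ and $1/3$ are optimal. We also bound the errors of the other two heat capacities and of the density. The main step is to replace the factor 2 of [11] by a factor that tends to 1.

Every $O(V^{-k})$ below has an absolute constant, independent of the spectrum, $N$ and $T$, and holds for $V$ above an absolute threshold.

## II. Fermi particle over the surface

Let a particle move in the potential $Fz$, $z>0$, over a base of area $A$ and fixed shape. Its states $i=(\nu,n)$ have energies

$$\frac{E_i}{T}=X_\nu+Y_n,\qquad X_\nu=\frac{\hbar^2\gamma_\nu}{2mAT},\qquad Y_n=\frac{\hbar^2\varepsilon_n}{2ml^2T},\qquad l^3=\frac{\hbar^2}{2mF}.\tag{3}$$

Here ${\rm Ai}(-\varepsilon_n)=0$, and the $\gamma_\nu$ are the eigenvalues for the base of unit area, each listed twice for spin. For a square with hard walls they are $\pi^2(n_x^2+n_y^2)$ with $n_x,n_y\ge1$. The general results below also hold for the list of levels used in [1]. Note that $X_\nu\propto1/(AT)$ and $Y_n\propto F^{2/3}/T$.

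## III. Statistical description of $N$ Fermi particles

Put $w_i=e^{(\mu-E_i)/T}$. Canonical averages do not depend on $\mu$, which is fixed below. The partition functions are given by [3]

$$\prod_i(1+w_ix)=\sum_NZ_Nx^N,\qquad NZ_N=\sum_{k=1}^N(-1)^{k-1}z_kZ_{N-k},\qquad z_k=\sum_iw_i^k.\tag{4}$$

Superscripts will indicate deleted states, and $Z_k=0$ for $k<0$. By Newton's inequalities, $\Delta_k=Z_k^2-Z_{k-1}Z_{k+1}>0$ for $k\ge0$. From $Z_k=Z^i_k+w_iZ^i_{k-1}$ we obtain the populations and, for $i\ne j$, the pair correlations:

$$p_i=\langle n_i\rangle=\frac{w_iZ^i_{N-1}}{Z_N},\qquad c_{ij}=p_ip_j-\langle n_in_j\rangle=\frac{w_iw_j\Delta^{ij}_{N-1}}{Z_N^2}>0.\tag{5}$$

Since $N$ is fixed, $\sum_{j\ne i}c_{ij}=g_i\equiv p_i(1-p_i)$. The variance of an additive quantity $\sum h_in_i$, with $\sum w_ih_i^2<\infty$, is therefore

$$Q(h)=\sum_ig_ih_i^2-\sum_{i\ne j}c_{ij}h_ih_j=\sum_{i<j}c_{ij}(h_i-h_j)^2.\tag{6}$$

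Let $\eta_{XX},\eta_{XY},\eta_{YY}$ be the covariances of the total $X$ and $Y$. The surface tension and the induction are the derivatives of the free energy with respect to $A$ and $F$, namely $\sigma=-T\langle X\rangle/A$ and $D=2T\langle Y\rangle/(3F)$. At fixed $N$ and $F$, the rule $d\langle O\rangle=\langle dO\rangle-{\rm Cov}(O,dX+dY)$ gives

$$\begin{aligned}dS&=(\eta_{XX}+\eta_{XY})\,d\ln A+Q(X+Y)\,d\ln T,\\ (A/T)\,d\sigma&=(2\langle X\rangle-\eta_{XX})\,d\ln A-(\eta_{XX}+\eta_{XY})\,d\ln T,\\ (3F/2T)\,dD&=\eta_{XY}\,d\ln A+(\eta_{XY}+\eta_{YY})\,d\ln T.\end{aligned}\tag{7}$$

Hence

$$\begin{gathered}C_{N,A,F}=Q(X+Y),\qquad C_{N,F,\sigma}=C_{N,A,F}+\frac{(\eta_{XX}+\eta_{XY})^2}{2\langle X\rangle-\eta_{XX}},\\ C_{N,F,D}=\frac{\eta_{XX}\eta_{YY}-\eta_{XY}^2}{-\eta_{XY}}.\end{gathered}\tag{8}$$

These are the exact counterparts of Eqs. (52)–(54) of [1].

Now fix $\mu$ by the condition $\sum f_i=N$, where

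$$f_i=\frac{w_i}{1+w_i},\qquad v_i=f_i(1-f_i),\qquad V=\sum_iv_i.\tag{9}$$

The Fermi–Dirac quantities, marked by the index 0, are obtained from (8) by replacing $p_i$ with $f_i$ and $Q$ with

$$Q_0(h)=\min_c\sum_iv_i(h_i-c)^2=\frac1V\sum_{i<j}v_iv_j(h_i-h_j)^2.\tag{10}$$

They reduce to single sums over the discrete spectrum. For a system that exchanges particles with a thermostat at fixed mean $N$, integer or not, they are exact at any size. It remains to find their error for a closed system.

## IV. Accuracy of the Fermi–Dirac approximation

In this section and the next the spectrum is arbitrary, with $\sum w_i<\infty$. A finite spectrum is included by sending the remaining energies to infinity. Introduce

$$r_\pm=\frac{Z_{N\pm1}}{Z_N},\quad r=\min(r_+,r_-),\quad\rho=r_+r_-,\quad\delta=1-\rho,\quad K=\frac\rho\delta.\tag{11}$$

The changes of the populations on adding and removing a particle are

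$$t_i^+=p_i^{(N+1)}-p_i=\frac{w_i\Delta^i_N}{Z_NZ_{N+1}},\qquad t_i^-=p_i-p_i^{(N-1)}=\frac{w_i\Delta^i_{N-1}}{Z_{N-1}Z_N}.\tag{12}$$

They are positive, and $\sum t_i^+=\sum t_i^-=1$.

*Pair correlations.* Consider the $3\times3$ matrix $M_{kk'}=Z^{ij}_{N-1+k'-k}$. By the dual Jacobi–Trudi formula, its determinant is a Schur function of the remaining weights and so is nonnegative [12, Ch. I, (3.5), (5.12)].

Replace its rows by $(R_2,\,R_1+w_iR_2,\,R_2+w_iR_3)$, and then its columns by $(C_1,\,C_2+w_jC_1,\,C_3+w_jC_2)$. The new matrix has determinant $-w_i\det M$ and central entry $Z_N$. Its upper left, lower right, upper right and lower left $2\times2$ minors are $-\Delta^{ij}_{N-1}$, $\Delta_N$, $-\Delta^i_N$ and $\Delta^j_{N-1}$. The Desnanot–Jacobi identity, which is also a tool of [11], gives

$$\Delta^{ij}_{N-1}\Delta_N-\Delta^i_N\Delta^j_{N-1}=w_iZ_N\det M\ge0.\tag{13}$$

By (5) and (12), this means

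$$c_{ij}\ge Kt_i^+t_j^-\qquad(i\ne j).\tag{14}$$

*Populations.* We omit the index $i$ where possible. From (5),

$$r_+(p+t^+)=w(1-p),\qquad p=wr_-(1-p+t^-).\tag{15}$$

With $\alpha=p(1-f)$ and $\beta=f(1-p)$, these relations become

$$(1-f)t^+=\frac\beta{r_+}-\alpha,\qquad ft^-=\frac\alpha{r_-}-\beta.\tag{16}$$

In particular, $r_-\le\alpha/\beta\le1/r_+$. Since $\sum p=\sum f$, we have $\sum\alpha=\sum\beta\equiv\omega$, and summing (16) shows that $r_\pm<1$.

It follows that $v=f\alpha+(1-f)\beta$ is at most $\beta/r_+$ and at most $\alpha/r_-$. Thus $V\le\omega/r_\pm$, and the summed equations (16) give

$$(1-r_+)V\le\sum(1-f)t^+\le1,\qquad(1-r_-)V\le\sum ft^-\le1.\tag{17}$$

The numbers $p/f$ and $(1-p)/(1-f)$ lie on opposite sides of 1. Their ratio is $\alpha/\beta$ and their product is $g/v$. Consequently

$$r\le\frac{p_i}{f_i}\le\frac1r,\qquad r\le\frac{g_i}{v_i}\le\frac1r,\qquad r\ge1-\frac1V.\tag{18}$$

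Related bounds on the ratios $r_\pm$ go back to [13].

Solving (16) gives $\alpha/K=(1-f)t^++ft^-/r_+$ and $\beta/K=(1-f)t^+/r_-+ft^-$. Both are at most $\max(t^+,t^-)/r$, so

$$K\max(t_i^+,t_i^-)\ge rv_i.\tag{19}$$

*Upper bound.* For each state define $a,y,b$ by

$$g/t^-=a+y,\qquad g/t^+=a-y,\qquad b=g+(1-2p)y.$$

Eliminating $w$ from (15) gives $g=K[(1-p)t^++pt^-+t^+t^-]$. Therefore

$$a^2-y^2=K(a+b),\qquad\frac K2(t^++t^-)=\frac{ga}{a+b},\qquad Kt^+t^-=\frac{g^2}{a+b}.\tag{20}$$

Summing (14) over either index gives $g\ge Kt^\pm(1-t^\mp)$. By (20) this reads $b+g\ge\pm y$, that is, $-p\le y\le1-p$. These inequalities are a form of the cubic inequalities of [14].

On this interval $b-y^2=(y+p)(1-p-y)\ge0$, and $b\le\max\{p^2,(1-p)^2\}$. Hence

$$y^2\le b\le1-2g.\tag{21}$$

We need two consequences:

$$a\delta\le1,\qquad\frac{|t^+-t^-|}{t^++t^-}=\frac{|y|}a\le\delta.\tag{22}$$

Since $1/\delta=K+1$, the first follows from $(K+1-a)(a+b)=b-y^2+a(1-b)\ge0$. For the second, $b\ge y^2$ gives $K+1\le a(a+1)/(a+y^2)$. Also $|y|(a+1)\le a+y^2$, because $(1-|y|)(a-|y|)\ge0$.

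Now write $c_{ij}=\frac K2(t_i^+t_j^-+t_i^-t_j^+)+e_{ij}$. By (14), $e_{ij}\ge0$, and

$$\sum_{j\ne i}e_{ij}=g_i-\tfrac K2(t_i^++t_i^-)+Kt_i^+t_i^-.$$

Insert this decomposition in (6), and use $-2h_ih_j\le h_i^2+h_j^2$ in the terms containing $e_{ij}$. With $m_\pm=\sum t_i^\pm h_i$ we get

$$Q(h)\le\sum_i\Big[2g_i-\frac K2(t_i^++t_i^-)+2Kt_i^+t_i^-\Big]h_i^2-Km_+m_-.\tag{23}$$

By (22) and the Cauchy–Schwarz inequality,

$$-m_+m_-\le\tfrac14(m_+-m_-)^2\le\tfrac12\delta^2\sum(t_i^++t_i^-)h_i^2.$$

In view of (20), the total coefficient of $h_i^2$ is then

$$g\Big[1+\frac{\delta^2a+b+2g}{a+b}\Big].$$

If $\delta\le1/2$, we have

$$\delta^2a+b+2g\le\delta+b+2g\le1+2b\delta\le\Big(1+\frac ba\Big)^2\le\frac{a+b}K.$$

The first and third inequalities use $a\delta\le1$, and the last uses (20). The second is linear in $\delta$. It holds at $\delta=0$ by (21), and at $\delta=1/2$ because $g\le1/4$. Thus the coefficient is at most $g(1+1/K)=g/\rho$.

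If $\delta>1/2$, then (6) gives directly $Q\le2\sum g_ih_i^2\le\sum g_ih_i^2/\rho$. Since $Q$ does not change when a constant is added to $h$, in all cases

$$Q(h)\le\frac{Z_N^2}{Z_{N+1}Z_{N-1}}\,H(h),\qquad H(h)=\min_c\sum_ig_i(h_i-c)^2.\tag{24}$$

To compare with [11], put $G=\sum g_i$. From $K\le a$ and $b\le1$ we get $a/(a+b)\ge\rho$. Summing the middle relation in (20) then gives $K\ge\rho G$, that is, $\delta\le1/G$. So for $G>2$ the interval $[1,2]$ for $Q/H$ shrinks to $[1,\,G/(G-1)]$.

To express $\rho$ through $V$, add the inequalities (17) and use (22):

$$\delta V\le(2-r_+-r_-)V\le1+\sum\big(f-\tfrac12\big)(t^--t^+)\le1+\delta.$$

Thus $1/\rho\le(V-1)/(V-2)$ for $V>2$. By (18), $H\le Q_0/r$, and so $Q\le Q_0/(r\rho)\le Q_0V/(V-2)$.

*Lower bound.* This can be deduced from (18) and the theorem $Q\ge H$ of [11], but there is a short direct proof. Put $\zeta_i=t_i^+/t_i^-$ and $\ell_{ij}=Kt_i^-t_j^-\max(\zeta_i,\zeta_j)$ for all $i,j$. By (14), $c_{ij}\ge\ell_{ij}$ for $i\neq j$.

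Shift $h$ so that $m_-=0$, and write $\max(\zeta_i,\zeta_j)=\int_0^\infty(1-\mathbf 1_{\zeta_i\le x}\mathbf 1_{\zeta_j\le x})\,dx$. Then

$$Q(h)\ge\frac12\sum_{i,j}\ell_{ij}(h_i-h_j)^2=\sum_ih_i^2\sum_j\ell_{ij}+K\int_0^\infty\Big(\sum_{\zeta_i\le x}t_i^-h_i\Big)^2dx.$$

Here $\sum_j\ell_{ij}\ge K\max(t_i^+,t_i^-)\ge rv_i$ by (19), so $Q\ge rQ_0$.

We have proved that, for $V>2$ and every additive quantity,

$$\boxed{\ \lambda_-Q_0(h)\le Q(h)\le\lambda_+Q_0(h),\qquad\lambda_-=1-\frac1V,\quad\lambda_+=\frac V{V-2}.\ }\tag{25}$$

The choice $h=X+Y$ gives (1). By (18), the ratios of $\sigma$, $D$ and the density at any point to their Fermi–Dirac values lie between $\lambda_-$ and $1/\lambda_-$.

For the second heat capacity, note that in a mechanically stable state, $2\langle X\rangle>\eta_{XX}$,

$$C_{N,F,\sigma}=\max_x\big\{Q\big((1+x)X+Y\big)-2x^2\langle X\rangle\big\}.$$

Suppose that $2\lambda_-\langle X\rangle_0>\lambda_+\eta^0_{XX}$. Then (18) and (25) guarantee stability and give

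$$\lambda_-\,\mathcal C(\lambda_-^{-2})\le C_{N,F,\sigma}\le\lambda_+\,\mathcal C(\lambda_-/\lambda_+),\qquad\mathcal C(\tau)=C^0_{N,A,F}+\frac{(\eta^0_{XX}+\eta^0_{XY})^2}{2\tau\langle X\rangle_0-\eta^0_{XX}},\tag{26}$$

where $\mathcal C(1)=C^0_{N,F,\sigma}$.

## V. First correction and the optimal constants

We use the saddle-point method, as in [9,10], but keep the remainder small *relative* to $Q_0(h)$. Put $u=\mathrm i\theta$, $\varphi_i=1-f_i+f_ie^u$, $s_i=1-2f_i$ and $\bar s=\sum v_is_i/V$. Define

$$[O]=\frac{\int_{-\pi}^\pi Oe^\Psi d\theta}{\int_{-\pi}^\pi e^\Psi d\theta},\qquad e^\Psi=e^{-Nu}\prod_i\varphi_i,\qquad\xi_i=\frac{e^u-1}{\varphi_i}.\tag{27}$$

Projecting the grand canonical distribution on $N$ particles gives the exact relations

$$p_i-f_i=v_i[\xi_i],\qquad c_{ij}=v_iv_j\big([\xi_i][\xi_j]-[\xi_i\xi_j]\big).$$

Two facts make the expansion uniform. First, $|\varphi_i|\le e^{-v_i(1-\cos\theta)}$. The region $|\theta|>V^{-2/5}$ therefore contributes less than any power of $1/V$, even when up to four factors $\varphi_i$ are cancelled.

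Second, $(\ln\varphi_i)''=v_ie^u/\varphi_i^2$. Hence, in the disc $|u|\le1/2$, the functions $1/\varphi_i$ and

$$\Psi/V=u^2/2+\bar su^3/6+\dots,\qquad\xi_i=u+s_iu^2/2+\dots$$

are analytic and bounded by absolute constants.

Expanding about the Gaussian $e^{-V\theta^2/2}$, for which odd powers integrate to zero, we find

$$\begin{gathered}[u]=\frac{\bar s}{2V}+O(V^{-2}),\qquad[u^2]=-\frac1V+O(V^{-2}),\qquad[u^3]=O(V^{-2}),\\ [u^4]=\frac3{V^2}+O(V^{-3}),\qquad[u^5]=O(V^{-3}).\end{gathered}\tag{28}$$

A Taylor remainder of order $|u|^{2k}$ contributes $O(V^{-k})$.

It follows that $[\xi_i]=(\bar s-s_i)/(2V)+O(V^{-2})$. Up to order $u^4$, the only term of $\xi_i\xi_j$ that involves both indices is $s_is_ju^4/4$. Therefore

$$\begin{aligned}\frac{g_i}{v_i}&=1+\frac{s_i(\bar s-s_i)}{2V}+O(V^{-2}),\\ \frac{c_{ij}}{v_iv_j}&=\frac1V+\chi_i+\chi_j-\frac{s_is_j}{2V^2}+O(V^{-3}),\end{aligned}\tag{29}$$

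with some $\chi_i=O(V^{-2})$.

Shift $h$ so that $\sum v_ih_i=0$, which makes $Q_0=\sum v_ih_i^2$. Insert (29) in (6), and complete the double sum by its diagonal. The terms $1/V+\chi_i+\chi_j$ drop out of the completed sum. The diagonal adds $\sum v_i^2h_i^2/V+O(V^{-2})Q_0$, where $v_i=(1-s_i^2)/4$. The remainder is controlled by $(\sum v_i|h_i|)^2\le VQ_0$. The result is

$$\boxed{\begin{gathered}Q(h)=Q_0(h)\big(1+O(V^{-2})\big)+\frac{\Gamma(h)}V,\\ \Gamma(h)=\frac14\sum_iv_ih_i^2\,(1+2\bar ss_i-3s_i^2)+\frac1{2V}\Big(\sum_iv_is_ih_i\Big)^2.\end{gathered}}\tag{30}$$

As a check, take a degenerate gas with a constant density of states and $h=(E-\mu)/T$. Replacing sums by integrals gives $\Gamma/V=-1+\frac12=-\frac12$, the known shift of the heat capacity for equidistant levels [5].

To bound $\Gamma$ from above, use the identity

$$\frac13-\frac{1+2\bar ss-3s^2}4=\frac{(3s-\bar s)^2+1-\bar s^2}{12}$$

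and the Cauchy–Schwarz inequality

$$\frac1{2V}\Big(\sum vsh\Big)^2=\frac1{18V}\Big(\sum v(3s-\bar s)h\Big)^2\le\frac1{18}\sum v(3s-\bar s)^2h^2.$$

Together they give $\Gamma\le Q_0/3$. This proves (2), and its analogue for every additive quantity.

Both constants are optimal for the heat capacity itself. Take one state with population $f$, and a higher level whose degeneracy exceeds $N^2$. As $N\to\infty$ we have $V\to\infty$ and $\bar s\to1$, and the single state dominates $\sum v_ih_i^2$. Hence $\Gamma/Q_0\to(1+2s-3s^2)/4$, with $s=1-2f$. This equals $1/3$ at $f=1/3$ and tends to $-1$ as $f\to1$.

## VI. Heat capacity at constant induction

The third formula in (8) has $\eta_{XY}$ in the denominator. This covariance can be arbitrarily small compared with $\eta_{XX}$ and $\eta_{YY}$, so (25) determines neither its sign nor its relative error. Both follow from the separability of the spectrum (3).

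For $X_\nu<X_{\nu'}$ and $Y_n<Y_{n'}$, consider the states $1=(\nu,n)$, $2=(\nu,n')$, $3=(\nu',n)$, $4=(\nu',n')$. By (6),

$$-\eta_{XY}=\sum(X_{\nu'}-X_\nu)(Y_{n'}-Y_n)(c_{23}-c_{14}),$$

where the sum runs over all such quadruples. By (10), the same formula holds for $\eta^0_{XY}$ with $(v_2v_3-v_1v_4)/V$ as the last factor.

Put $P=w_1w_4=w_2w_3$, $q=w_1+w_4$ and $q'=w_2+w_3$. Then $q>q'$. Let $W_k=Z^{1234}_{N-k}$. We have

$$\Delta^{23}_{N-1}=(W_1+qW_2+PW_3)^2-(W_0+qW_1+PW_2)(W_2+qW_3+PW_4),$$

and $\Delta^{14}_{N-1}$ is the same expression with $q'$. Subtracting, we obtain

$$c_{23}-c_{14}=\frac{P(q-q')}{Z_N^2}\big[B_1+(q+q')B_2+PB_3\big],\tag{31}$$

$$B_1=W_1W_2-W_0W_3,\qquad B_2=W_2^2-W_1W_3,\qquad B_3=W_2W_3-W_1W_4.$$

All three $B_k$ are nonnegative by Newton's inequalities. They vanish for $N=1$, while $B_2>0$ for $N\ge2$. Thus, for $N\ge2$, the energies of motion along and across the field are negatively correlated at every area and temperature.

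The numerator of $C_{N,F,D}$ in (8) is positive, because $Q(h)$ vanishes only for constant $h$. Hence $0<C_{N,F,D}<\infty$ for all $N\ge2$. For $N=1$, fixing $F$ and $D$ fixes $T$, and this heat capacity does not exist.

To find the error, let $\Pi=\prod_{j=1}^4(1+w_j)$. By (28), for $0\le k\le4$,

$$\frac{\Pi W_k}{Z_N}=\Big[\frac{e^{ku}}{\varphi_1\varphi_2\varphi_3\varphi_4}\Big]=1+\frac{d_0+d_1k-k^2/2}V+O(V^{-2}),$$

where $d_0,d_1$ are bounded and independent of $k$. Therefore $\Pi^2B_k/Z_N^2$ equals $2/V$, $1/V$, $2/V$ for $k=1,2,3$, up to $O(V^{-2})$. On the other hand,

$$v_2v_3-v_1v_4=P(q-q')(2+q+q'+2P)/\Pi^2.$$

All terms have the same sign, so the relative error survives the summation, and $\eta_{XY}=\eta^0_{XY}(1+O(V^{-1}))$. By (25), the ratio of the determinants of the two covariance matrices lies between $\lambda_-^2$ and $\lambda_+^2$. Consequently

$$\boxed{\ C_{N,F,D}=C^0_{N,F,D}\big(1+O(V^{-1})\big).\ }\tag{32}$$

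This holds uniformly, including at high temperatures, where both sides grow without bound.

## VII. Continual approximation. Gravitational and electric fields

Let $A\to\infty$ at fixed $N/A$, $T$ and $F$, and put $\Lambda^2=2\pi\hbar^2/(mT)$. By Weyl's law, sums over $\nu$ turn into $(2A/\Lambda^2)\int_0^\infty dX$. Then

$$V\sim\frac{2A}{\Lambda^2}\sum_n\frac1{e^{Y_n-\mu/T}+1},\qquad2\langle X\rangle_0-\eta^0_{XX}\sim\frac{N^2}V.$$

Both quantities grow in proportion to $A$, so the condition for (26) is eventually satisfied. By (25), (26) and (32), all three exact heat capacities differ from the discrete Fermi–Dirac sums by a relative amount of order $1/A$. The limits of those sums are Eqs. (72)–(74) of [1], which are thereby justified.

At finite area the error bound is often immediate. Since $f_i\ge f_{\max}e^{-(E_i-E_{\min})/T}$, we have $f_{\max}\le N/\sum e^{-(E_i-E_{\min})/T}$. For a square of side $L>\Lambda/2$, Poisson summation gives $\sum_{k\ge1}e^{-\pi\Lambda^2k^2/4L^2}\ge L/\Lambda-1/2$. Hence, in any field,

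$$V\ge N(1-f_{\max})\ge N\Big[1-\frac N{2(L/\Lambda-1/2)^2}\Big].\tag{33}$$

For the electric field, take the ideal-gas example of [1], with $N/A=1.1\cdot10^8\ {\rm cm}^{-2}$. For 100 electrons at 1 K we have $L/\Lambda\approx128$ and $V>99.6$. Then (1) guarantees

$$0.989<C_{N,A,F}/C^0_{N,A,F}<1.021.$$

For the gravitational field the relevant limit is $T\to\infty$ at fixed $N$, $A$ and $F$. Setting $\mu=0$ in (4), we have

$$Z_N=\frac{z_1^N}{N!}\Big[1-\frac{N(N-1)z_2}{2z_1^2}+\dots\Big],\qquad z_k\sim\frac{8\pi Al^3}{k^{5/2}\Lambda^5},$$

where the finitely many omitted terms are of order $z_1^{-2}$ or smaller.

The covariances are given by derivatives of $\ln Z_N$ with respect to the scales of $X$ and $Y$. The asymptotics of $z_k$ may be differentiated, since its derivatives are spectral sums of the same kind. The factor $z_1^N$ gives $\langle X\rangle\to N$, $\eta_{XX}\to N$ and $\eta_{YY}\to3N/2$, and contributes nothing to $\eta_{XY}$.

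The ratio $z_2/z_1^2$ is proportional to the first power of the scale of $X$ and to the power $3/2$ of the scale of $Y$. Hence $\eta_{XY}\sim-3N(N-1)/(2^{9/2}z_1)$, and

$$\frac{C_{N,A,F}}N\to\frac52,\qquad\frac{C_{N,F,\sigma}}N\to\frac72,\qquad\frac{C_{N,F,D}}N\sim\frac{2^{7/2}z_1}{N-1}\quad(N\ge2).\tag{34}$$

For a closed system, the $T^{5/2}$ law of [1], Eq. (86), therefore acquires the factor $N/(N-1)$. Since $V\to N$ in this limit, the order of the error in (32) cannot be improved.

## VIII. Conclusion

The heat capacities of $N$ noninteracting fermions over a surface of arbitrary area are given exactly by (5)–(8). The error of replacing them by Fermi–Dirac sums is governed by $V=T\,\partial N/\partial\mu$. For $V>2$ it is bounded explicitly by (25) and, away from mechanical instability, by (26). The correction (30) reduces the relative error at fixed area to $O(V^{-2})$ and shows that the optimal first-order coefficients are $-1$ and $1/3$. The heat capacity at constant induction is positive and finite for every $N\ge2$ and obeys the uniform estimate (32).

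The absolute constants in (2), (30) and (32) have not been evaluated, and the best upper bound at each finite $V$ remains open. The results (24), (25) and (30) do not use the form of the potential, so they apply to any confined ideal Fermi gas.
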